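# A short proof of the characterization of individualization-refinement trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Anders, Brachter and Schweitzer determined which trees, uncolored or colored by quotient graphs, occur as search trees of individualization-refinement algorithms. We give a short, self-contained proof of both characterizations, using one gadget and one tree automorphism. The proof also gives a polynomial bound: a realizable tree with $n$ nodes is realized by a graph with $O(n^4\log n)$ vertices and edges. The original construction has factorial size in the worst case.

## 1. Definitions and results

We use the model of [1], which follows [5]. Graphs are finite and simple. Trees are finite and rooted, and their automorphisms fix the root. Automorphisms of colored objects preserve colors. A node is *inner* if it is not a leaf, and no node is its own sibling.

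Let $(G,\pi)$ be a vertex-colored graph and $\nu$ a sequence of distinct vertices. *Individualizing* $\nu$ gives the coloring $\pi_\nu(v)=(\pi(v),i)$, where $i$ is the position of $v$ in $\nu$, or $0$ if $v$ does not occur. *Color refinement* computes

$$\rho^0_\nu=\pi_\nu,\qquad \rho^{r+1}_\nu(v)=\bigl(\rho^r_\nu(v),\ \{\!\{\rho^r_\nu(v'):v'\text{ adjacent to }v\}\!\}\bigr).$$

We name the resulting stable colors canonically, by $\rho_\nu(v)=(\rho_\nu^r(v))_{r\ge0}$. Color classes are called *cells*. A coloring is *discrete* if all its cells are singletons.

The *quotient graph* $Q_\nu$ records the colors of $\rho_\nu$, the cell sizes, and the number of neighbors that a vertex of each cell has in each cell. Say that a permutation $\varphi$ *carries* a coloring $\alpha$ to $\alpha'$ if $\alpha'\circ\varphi=\alpha$. A stable color determines its neighbor counts, so $Q_\nu=Q_{\nu'}$ exactly when some permutation of $V(G)$ carries $\rho_\nu$ to $\rho_{\nu'}$. In [1], such $\nu,\nu'$ are called indistinguishable.

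A *cell selector* chooses, invariantly under isomorphism, a non-singleton cell of each non-discrete stable coloring. It is *quotient-based* if the color of the chosen cell depends only on the quotient graph.

The *IR-tree* of $(G,\pi)$ under a selector has the empty sequence as its root. A node $\nu$ is a leaf if $\rho_\nu$ is discrete. Otherwise its children are the sequences $\nu v$ with $v$ in the selected cell. The *colored IR-tree* gives $\nu$ the color $Q_\nu$.

Call a colored tree $(T,c)$ *admissible* if the following hold.

* **(A1)** No node has exactly one child. If a node has exactly two children, both or neither are leaves.
* **(A2)** Nodes of the same color have the same depth, the same number of children, and parents (if any) of the same color.
* **(A3)** If two nodes of the same color each have exactly one sibling, these siblings have the same color.
* **(A4)** The color classes of leaves are orbits of $\operatorname{Aut}(T,c)$, and they all have the same size.

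These are the necessary conditions of [1, Section 3]. Given (A2), condition (A3) restates their requirement that the multiset of child colors of a node with two children is equal to, or disjoint from, that of any other node.

**Theorem 1** ([1, Theorem 1]). *A tree is an IR-tree, for some graph and some selector, if and only if it satisfies (A1).*

**Theorem 2** ([1, Section 3 and the final theorem of Section 4]). *A colored tree is, up to renaming colors, a colored IR-tree under a quotient-based selector if and only if it is admissible.*

We prove both theorems, together with the following addition.

**Theorem 3.** *For a realizable tree with $n\ge2$ nodes, the colored graph in Theorems 1 and 2 can be chosen with $O(n^4\log n)$ vertices and edges, and can be constructed in polynomial time.*

Section 5 shows that the graph can also be taken uncolored.

### Previous work and what is new

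The only earlier proof I know is that of Anders, Brachter and Schweitzer [1]. It uses multi-input AND gadgets, unidirectional gadgets, dead-end gadgets, and two asymmetry gadgets built from the Frucht graph. These are assembled into concealed edges, individualization detectors and a broadcast network. Symmetries require a further construction, which couples auxiliary trees to cycles of prime length. Each vertex in a selected cell of size $s$ receives $(s-1)!$ AND gadgets. Bounding the order of the realizing graphs is proposed as future work in [1].

We keep two ideas from [1]: hide the tree behind uniformly placed gadgets, and detect that a node is individualized by comparing it with its siblings. Our gadget consists of Cai–Fürer–Immerman parity gadgets [3], whose use as AND gates for color refinement is due to Grohe [4]. The automorphism in Lemma 7 is the classical adding machine (see, e.g., [2]).

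There are three simplifications.

1. **One gadget does all the work.** It stores a label, which becomes visible exactly when one given vertex is separated from two others. Children, colors and termination are all handled by the choice of labels.
2. **No signal is traced through a network.** Comparing a node with at most two siblings suffices. At each inner node, one explicit equitable coloring shows that refinement does not go too far.
3. **One automorphism supplies all symmetries.** It affects only the labels and needs no additional gadgets.

No result from the references is used in the proofs.

## 2. Color refinement and necessity

We need to compare several colorings of one graph $G$. A finite family $(\alpha_s)$ of colorings is *equitable* if, whenever $\alpha_s(v)=\alpha_t(v')$, the multiset of $\alpha_s$-colors of the neighbors of $v$ equals the multiset of $\alpha_t$-colors of the neighbors of $v'$. The family *refines* $(\beta_s)$ if $\alpha_s(v)=\alpha_t(v')$ implies $\beta_s(v)=\beta_t(v')$. Both definitions include the case $s=t$. The following fact is standard.

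**Lemma 4.** *Let $\nu$ range over any set of sequences. The family $(\rho_\nu)$ is equitable and refines $(\pi_\nu)$. Every equitable family that refines $(\pi_\nu)$ also refines $(\rho_\nu)$.*

*Proof.* Run refinement on the disjoint union of the graphs $(G,\pi_\nu)$. The partition eventually stops changing, which gives the first claim. An equitable family that refines $(\rho^r_\nu)$ also refines $(\rho^{r+1}_\nu)$, so the second claim follows by induction. ∎

**Proof of necessity in Theorems 1 and 2.** Suppose that $\varphi$ carries $\rho_\nu$ to $\rho_{\nu'}$, and that every vertex of a sequence $\mu$ is a singleton under $\rho_\nu$. Then the pair $(\rho_\nu,\rho_{\nu'})$ refines $(\pi_\mu,\pi_{\varphi\mu})$. By Lemma 4,

$$\rho_\nu\text{ refines }\rho_\mu,\quad\text{and}\quad\varphi\text{ carries }\rho_\mu\text{ to }\rho_{\varphi\mu}.\tag{1}$$

Selected cells have at least two elements. Suppose the cell selected at $\mu$ is $\{v,\bar v\}$, and apply (1) with $\varphi$ the identity. The coloring $\rho_{\mu v}$ refines $\rho_\mu$, so it has $\bar v$ as a singleton, and hence it refines $\rho_{\mu\bar v}$. By symmetry, $\rho_{\mu v}$ and $\rho_{\mu\bar v}$ have the same cells. This proves (A1) for every selector.

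Now let the selector be quotient-based, and let $\varphi$ carry $\rho_\nu$ to $\rho_{\nu'}$ for two nodes $\nu,\nu'$. Colors record positions, so $\varphi\nu=\nu'$ and the depths agree. The selected cells have the same color and hence the same size. By (1), the parents have equal quotient graphs. This proves (A2).

If $\nu=\mu v$, then $\varphi$ maps the $\rho_\mu$-cell of $v$ onto the $\rho_{\varphi\mu}$-cell of $\varphi v$. So if $\mu\bar v$ is the only sibling of $\nu$, then $\varphi(\mu\bar v)$ is the only sibling of $\nu'$. Applying (1) to $\mu\bar v$ proves (A3).

Finally, $\operatorname{Aut}(G,\pi)$ acts on the colored IR-tree. If $\nu,\nu'$ are leaves, their colorings are discrete, so equitability makes $\varphi$ an automorphism of $(G,\pi)$. An automorphism that fixes a leaf preserves a discrete coloring and is the identity. Thus every color class of leaves is an orbit of size $|\operatorname{Aut}(G,\pi)|$, which proves (A4). ∎

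## 3. The gadget

Let $X$ be a finite colored set, and put

$$U=\{(x,y,z,w)\in X^4: x\ne y,\ x\ne z\}.$$

Suppose each $u\in U$ has a *label* $\lambda(u)\in\{0,1\}^q$ whose first bit $\lambda_1(u)$ is $0$.

The graph $G$ consists of the independent set $X$ and one gadget for each $u=(x,y,z,w)\in U$. The gadget has $6+4q$ new vertices, with the *roles*

$$a_0,\ a_1,\ b_0,\ b_1,\ e_0,\ e_1,\qquad m_{kij}\quad(1\le k\le q,\ \ i,j\in\{0,1\}).$$

Its edges are as follows.

* Join $m_{kij}$ to $a_i$, $b_j$ and $e_{i+j+\lambda_k(u)}$, with addition modulo $2$.
* Join each gadget vertex to one vertex of $X$, its *anchor*, according to this table.

| role | $a_0$ | $a_1$ | $b_0$ | $b_1$ | $e_0,e_1$ | $m_{kij}$ |
|---|---|---|---|---|---|---|
| anchor | $x$ | $y$ | $x$ | $z$ | $w$ | $x$ |

The gadgets are the connected components of $G-X$. The coloring $\pi$ keeps the given colors on $X$. It colors $a_i,b_j,e_l,m_{kij}$ by their *kinds*, which are new colors $a,b,e,k$ respectively, shared by all gadgets.

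Let $\chi$ be a coloring defined at least on $X$. Call $u=(x,y,z,w)$ *open* under $\chi$ if $\chi(x)\ne\chi(y)$ and $\chi(x)\ne\chi(z)$. The *view* of $u$ under $\chi$ is

$$\bigl(\chi(x),\chi(y),\chi(z),\chi(w)\bigr),\quad\text{together with }\lambda(u)\text{ if }u\text{ is open.}$$

The next two lemmas say that refinement sees the views and nothing more.

**Lemma 5 (reading).** *Let $\alpha,\alpha'$ be members of an equitable family in which equal colors imply equal $\pi$-colors.*

*(a) Let $w,w'\in X$ satisfy $\alpha(w)=\alpha'(w')$. For every $u\in U$ ending in $w$, there is a $u'\in U$ ending in $w'$ whose view under $\alpha'$ equals the view of $u$ under $\alpha$.*

*(b) If $\alpha$ is injective on $X$, then $\alpha$ is discrete.*

*Proof.* Say that a vertex $g$ in the gadget of $u=(x,y,z,w)$ *matches* a vertex $g'$ in the gadget of $u'=(x',y',z',w')$ if $\alpha(g)=\alpha'(g')$. Suppose one match exists. By equitability and connectedness, every vertex of either gadget has a match in the other. Matching vertices have the same kind and equally colored anchors.

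The $m$-vertices give $\alpha(x)=\alpha'(x')$, and the $e$-vertices give $\alpha(w)=\alpha'(w')$. The $a$-vertices give $\{\alpha(x),\alpha(y)\}=\{\alpha'(x'),\alpha'(y')\}$, so $\alpha(y)=\alpha'(y')$. Likewise $\alpha(z)=\alpha'(z')$.

If $u$ is open, then so is $u'$, and matching vertices have the same role:

* for $a$- and $b$-vertices, by the colors of their anchors;
* then for $m$-vertices, by their kinds and their $a$- and $b$-neighbors;
* then for $e$-vertices, because $e_0$ is the one adjacent to $m_{100}$.

The $e$-neighbor of $m_{k00}$ now gives $\lambda_k(u)=\lambda_k(u')$ for every $k$. So, whether or not $u$ is open, a match forces equal views.

For (a), the vertex $e_0$ of $u$ is a neighbor of $w$, so it matches a neighbor of $w'$. That neighbor is an $e$-vertex of a tuple $u'$ ending in $w'$.

For (b), take $\alpha'=\alpha$. Every tuple is open and is determined by its view. Equally colored gadget vertices therefore have the same tuple and the same role. ∎

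**Lemma 6 (hiding).** *Let $(\chi_t)$ be a finite family of colorings of $X$, all with the same multiset of colors. Suppose that every permutation $\varphi$ of $X$ carrying some $\chi_s$ to some $\chi_t$ preserves views: for all $u\in U$, the view of $\varphi u$ under $\chi_t$ equals the view of $u$ under $\chi_s$.*

*Then the $\chi_t$ extend to an equitable family $(\hat\chi_t)$ on $G$, again all with the same multiset of colors. The colors of gadget vertices are new and determine their kinds.*

*Proof.* In $\hat\chi_t$, color each vertex in the gadget of $u=(x,y,z,w)$ by the view of $u$ under $\chi_t$ and by its role $a_i$, $b_j$, $e_l$ or $m_{kij}$, with these indices erased:

* $i$, if $\chi_t(x)=\chi_t(y)$;
* $j$, if $\chi_t(x)=\chi_t(z)$;
* $l$, if either equality holds.

Let $\varphi$ carry $\chi_s$ to $\chi_t$. Extend it by mapping the gadget of $u$ to that of $\varphi u$, role by role. The extension carries $\hat\chi_s$ to $\hat\chi_t$, so the multisets of colors agree. It also respects anchors, so it maps the neighbors of each $v\in X$ onto those of $\varphi v$. Whenever $\chi_s(v)=\chi_t(v')$, we can choose $\varphi$ with $\varphi v=v'$. This proves equitability at the vertices of $X$.

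It remains to check that the color of a gadget vertex determines the multiset of its neighbors' colors. It determines the anchor's color, since an index is erased only when the corresponding anchors are equally colored. If $u$ is open, the color contains both the role and the label, which determine the other neighbors.

If $u$ is not open, assume that $i$ is erased. The case where $j$ is erased is symmetric. Inside the gadget:

* $a_i$ is adjacent to $m_{kij}$ for all $k,j$;
* $b_j$ is adjacent to $m_{kij}$ for all $k,i$;
* $m_{kij}$ is adjacent to $a_i$, $b_j$ and one $e_l$;
* $e_l$ is adjacent, for each pair $(k,j)$, to exactly one $m_{kij}$.

After erasure, each list depends only on the erased role of the vertex, and not on the label. ∎

## 4. Sufficiency

**Lemma 7.** *Every colored tree has an automorphism $\sigma$ whose cycles are the orbits of its automorphism group.*

*Proof.* Use induction on the height. Group the subtrees at the children of the root by colored isomorphism type. Identify one group with $S\times\{1,\dots,r\}$, and let $\sigma_S$ be given by induction. Map $(v,i)$ to $(v,i+1)$ for $i<r$, and map $(v,r)$ to $(\sigma_Sv,1)$. Do this in every group. The orbits within a group are the sets $O\times\{1,\dots,r\}$ with $O$ an orbit of $S$, and each is a single cycle. ∎

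A one-node tree is realized by a one-vertex graph. So let $(T,c)$ be admissible with $n>1$ nodes, and take $\sigma$ from Lemma 7. By (A4), its cycles on the leaves are the color classes of leaves, and they have a common length. A power of $\sigma$ that fixes one leaf therefore fixes all leaves, and so is the identity.

### The construction

Let $X=V(T)$, with one color for the children of the root and another for all other nodes. For $x,w\in X$, define

$$f(x,w)=\begin{cases}\bigl(c(x),\ \text{whether }w\text{ is a child of }x\bigr)&\text{if }x\text{ is inner},\\[2pt] \bigl(c(x),\ \{(\sigma^rx,\sigma^rw):r\in\mathbb Z\}\bigr)&\text{if }x\text{ is a leaf}.\end{cases}$$

Then $f(\sigma x,\sigma w)=f(x,w)$. For a leaf $x$, the map $f(x,\cdot)$ is injective, because a power of $\sigma$ that fixes $x$ is the identity.

Call $(x,y,z)$ a *key* if $y$ and $z$ are siblings of $x$, and $y\neq z$ unless $x$ has only one sibling. By (A1), every node other than the root is the first entry of a key. Put

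$$\lambda(x,y,z,w)=\begin{cases}f(x,w)&\text{if }(x,y,z)\text{ is a key},\\ \text{blank}&\text{otherwise.}\end{cases}$$

Encode these at most $n^2+1$ values injectively as bit strings of length $q=O(\log n)$ that begin with $0$. Let $(G,\pi)$ be the graph of Section 3. This completes the construction.

For a node $t$ of depth $d$, let $t_0,t_1,\dots,t_d=t$ be the path from the root. Write $\pi_t,\rho_t,Q_t$ for the objects belonging to the sequence $(t_1,\dots,t_d)$.

**Proposition 8.**

1. *If $t$ is a leaf, then $\rho_t$ is discrete.*
2. *If $t$ is inner, its children form a cell of $\rho_t$, whose color depends only on $c(t)$.*
3. *$Q_s=Q_t$ if and only if $c(s)=c(t)$.*

*Proof.* **Step 1: refinement sees enough.** We claim that for $s,t$ of equal depth $d\ge1$ and $w,w'\in X$,

$$\rho_s(w)=\rho_t(w')\quad\Longrightarrow\quad f(s,w)=f(t,w').\tag{2}$$

Choose a key $(s,y,z)$. Since $s$ is individualized, $(s,y,z,w)$ is open under $\rho_s$. Lemma 5(a) gives a tuple $(x',y',z',w')$ with the same view under $\rho_t$. From $\rho_t(x')=\rho_s(s)$ we see that $x'$ is the $d$-th individualized vertex, so $x'=t$. The label of this tuple is $f(s,w)$. As it is not blank, it equals $f(t,w')$. This proves (2).

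Take $s=t$ in (2). If $t$ is a leaf, then $\rho_t$ is injective on $X$, and Lemma 5(b) gives part 1. If $t$ is inner, then its children form a union of cells of $\rho_t$. For the root, this holds by the choice of $\pi$.

If $Q_s=Q_t$, then $s$ and $t$ have equal depth, and $\rho_s(w)=\rho_t(w')$ for some $w,w'\in X$. Either both are the root or (2) applies. In both cases $c(s)=c(t)$.

**Step 2: leaves of equal color.** The permutation $\sigma$ preserves $\lambda$ and the coloring of $X$, so it extends role by role to an automorphism of $(G,\pi)$. If $s,t$ are leaves of equal color, a power of $\sigma$ maps the path to $s$ onto the path to $t$. Hence $Q_s=Q_t$.

**Step 3: inner nodes of equal color.** By (A2), no leaf shares its color with an inner node. Let $t$ range over one color class of inner nodes, of depth $d$.

For each such $t$, give $t_i$ the *name* $i$, for $0\le i\le d$. If $t_i$ has exactly one sibling, give that sibling the name $i'$. No other node is named. All named nodes are inner by (A1), and the parent of a named node is named. Define

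$$\chi_t(v)=(\text{name of }v,\ \text{name of the parent of }v),$$

writing $*$ where there is no name. We check the two hypotheses of Lemma 6.

*Equal multisets of colors.* Let $c(s)=c(t)$. By (A2), $c(s_i)=c(t_i)$ for all $i$, and the same names are used for $s$ and for $t$. By (A3), the nodes named $i'$ also have equal colors. Thus equally named nodes have the same $c$-color, and so the same number of children. The names and these numbers determine how often each color occurs: a named node is a singleton, the color $(*,N)$ belongs to the unnamed children of the node named $N$, and all remaining nodes have color $(*,*)$.

*Views are preserved.* Let $\varphi$ carry $\chi_s$ to $\chi_t$, and let $u=(x,y,z,w)$ be open under $\chi_s$. We must show that $\lambda(\varphi u)=\lambda(u)$. There is nothing to prove if both labels are blank. By symmetry between $\varphi$ and $\varphi^{-1}$, we may assume that $(x,y,z)$ is a key.

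We first show that $x$ is named. Suppose it is not. Its siblings $y,z$ are colored differently from $x$, so both are named. If $y=z$, then $x$ is the only sibling of a named node, and so is named. If $y\ne z$, their parent has at least three children, of which at most one can be named. Both cases are contradictions.

So $x$ and its parent $p$ are named. Hence $\varphi$ maps them to the equally named nodes, and maps the children of $x$ and of $p$ onto the children of $\varphi x$ and of $\varphi p$, respectively. It follows that $(\varphi x,\varphi y,\varphi z)$ is a key, and that $w$ is a child of $x$ exactly when $\varphi w$ is a child of $\varphi x$. Also, $x$ and $\varphi x$ are inner nodes of the same $c$-color. Therefore $\lambda(\varphi u)=\lambda(u)$.

Lemma 6 now gives an equitable family $(\hat\chi_t)$. It refines $(\pi_t)$, since $\chi_t(v)$ determines the position of $v$ in $(t_1,\dots,t_d)$ and whether $v$ is a child of the root. By Lemma 4, it refines $(\rho_t)$.

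All $\hat\chi_t$ have the same multiset of colors, hence so do all $\rho_t$. This completes part 3. The children of $t$ all have $\hat\chi_t$-color $(*,d)$, so they have a single $\rho_t$-color, which is the same for all $t$ in the class. By Step 1 they form a union of cells, and therefore exactly one cell. This proves part 2. ∎

**Proof of sufficiency in Theorem 2.** Define a selector as follows. On the quotient graph $Q_t$ of an inner node $t$, choose the color of the children of $t$. On any other non-discrete quotient graph, choose the first non-singleton color in a fixed order of all colors. By Proposition 8 and (A1), this is a well-defined quotient-based selector.

By parts 1 and 2 and induction on depth, $t\mapsto(t_1,\dots,t_d)$ is an isomorphism from $T$ onto the IR-tree. By part 3, it preserves colors up to renaming. ∎

**Proof of sufficiency in Theorem 1.** Give every node its own color. Then (A2)–(A4) hold trivially, and Theorem 2 applies. ∎

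**Proof of Theorem 3.** There are $n^2(n-1)^2$ gadgets, each with $4q+6$ vertices and $16q+6$ edges, where $q=O(\log n)$. Computing $\sigma$ requires only isomorphisms between colored rooted subtrees, which are found in polynomial time by sorting subtree types from the leaves upward. The labels and edges are then given by explicit formulas. ∎

## 5. Complements

**Uncolored graphs.** For $n>1$, every vertex of $G$ has degree at least two. Number the colors of $\pi$ from $1$ to $q+5$. Attach to each vertex of color $i$ a pendant path with $i$ new vertices, and forget $\pi$.

The old vertices are exactly those of degree at least three, and the stable color of an old vertex determines the length of its path. So the new stable colorings restrict to an equitable family on $G$ that refines $(\pi_t)$. Conversely, $(\rho_t)$ extends to an equitable family on the new graph: color each path vertex by the color of its base and its distance from the base.

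By Lemma 4, applied in both graphs, equalities between stable colors of old vertices are unchanged. Two path vertices have equal stable colors exactly when they lie at equal distances from equally colored bases. Thus Proposition 8 holds for this uncolored graph, which has size $O(n^4\log^2n)$.

**The auxiliary theorem of [1].** Theorem 2 of [1] concerns a colored tree $T$ whose leaf orbits all have the same size $h$. It embeds $T$ as an invariant induced subgraph of a colored graph whose automorphism group is faithful on $T$, semiregular on the leaves, and has the same orbits on $T$ as $\operatorname{Aut}(T)$. We did not need this result, but it also follows from Lemma 7.

Add a cycle on $\mathbb Z_{3h}$, colored by residue modulo $3$ with three new colors. Choose one leaf $\ell$ in each leaf orbit, and join $\sigma^r\ell$ to $3r$ for all $r$. Attach a vertex of a fourth new color to the root. Every automorphism restricts to an automorphism of $T$ and rotates the cycle by a multiple of $3$. The rotation determines it, because a leaf is determined by its orbit and its neighbor on the cycle. Since $\sigma$ extends with rotation by $3$, the group is $\langle\sigma\rangle$, which has the required properties.

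**The choice of selector.** As in [1], the selector is part of the construction. The concluding section of the arXiv version of [1] states without proof that the same conditions suffice for the rule "choose a smallest non-singleton cell". That side remark needs an extra condition. By Section 2, if a node has exactly two children, their colorings have the same cells, so under this rule they have equally many children. Condition (A1) does not imply this.

## References

[1] M. Anders, J. Brachter and P. Schweitzer. A characterization of individualization-refinement trees. *ISAAC 2021*, LIPIcs 212, 24:1–24:14. Numbering refers to the full version, arXiv:2109.07302.

[2] H. Bass, M. V. Otero-Espinar, D. Rockmore and C. Tresser. *Cyclic Renormalization and Automorphism Groups of Rooted Trees.* Lecture Notes in Mathematics 1621, Springer.

[3] J.-Y. Cai, M. Fürer and N. Immerman. An optimal lower bound on the number of variables for graph identification. *Combinatorica* 12 (1992), 389–410.

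[4] M. Grohe. Equivalence in finite-variable logics is complete for polynomial time. *Combinatorica* 19 (1999), 507–532.

[5] B. D. McKay and A. Piperno. Practical graph isomorphism, II. *Journal of Symbolic Computation* 60 (2014), 94–112.
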